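# Normalization for Multimodal Type Theory over an Arbitrary Signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multimodal type theory (MTT) is known to normalize over every mode theory, for one fixed list of connectives [Gra21, Gra26]. We let the connectives vary as well. For any mode theory and any signature of sorts, data types, records with η, and proof-irrelevant types, we prove that a term has a normal form exactly when the term obtained by erasing its modalities has one (Theorem 6.3). No positivity, predicativity, or termination condition is imposed. Type constructors are injective for every signature (Theorem 4.5), and in the normalizing case type checking reduces to equality in the mode theory (Corollary 6.4). As an application, we obtain normalization for MTT with a hierarchy of strict universes, an impredicative sort, and modal inductive families with crisp induction (Corollary 7.3).

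## 1. Introduction

The designer of a modal type theory makes two choices: the modalities, and the type theory to which they are added. MTT [GKNB21] turns the first choice into a parameter, and Gratzer's normalization theorem holds for all of its values. The second choice remains fixed. Adding an inductive family or changing the universes requires reopening the proof, even when the new feature is well understood without modalities.

We show that, for a large class of type theories, the modalities have no effect on normalization.

### 1.1. MTT

A *mode theory* is a small strict 2-category $\mathcal M$. Its objects are modes and its 1-cells are modalities. Each mode has its own contexts, types, and terms. A modality $\mu:n\to m$ sends a context $\Gamma$ at mode $m$ to a *locked* context $\Gamma.\{\mu\}$ at mode $n$, subject to
$$\Gamma.\{1\}=\Gamma,\qquad \Gamma.\{\mu\}.\{\nu\}=\Gamma.\{\mu\nu\}.$$
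A type $A$ in $\Gamma.\{\mu\}$ gives an extended context $\Gamma.(\mu\mid A)$. The new variable is used in the form $x^\alpha$, where $\alpha$ is a 2-cell from $\mu$ to the composite of the locks following its declaration.

Gratzer [Gra21] proves normalization for MTT with modal dependent products, dependent sums, booleans, modal types, and one weak universe à la Tarski. The journal version [Gra26] also treats identity types and an extension by crisp induction, in which the eliminated term lies behind a lock.

### 1.2. Normalization for arbitrary signatures

We parameterize MTT by a *signature*. It specifies sorts, as in a functional pure type system, together with data types, records, definitionally proof-irrelevant types, and postulates. Arguments of constants may carry modalities, and eliminators may be crisp and arbitrarily recursive. Gratzer's connectives form one such signature (Proposition 7.4).

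Erasing modalities turns a modal signature into an ordinary one. Our main theorem states that

> a well-typed term has a normal form if and only if its erasure does.

The normal form is then unique, and it is computed in the same number of reduction steps as that of the erasure. We assume only that the erased term is definitionally equal to a normal form. A normalization theorem for an ordinary signature therefore holds for all of its multimodal versions, however it was proved.

Deducing termination from an erased calculus is an old device [HHP93]. The difficulty here is that erasure identifies $x^\alpha$ with $x^\beta$, so it reflects neither typing nor equality. To lift even one β-step to a definitional equality, we need injectivity of Π in the modal theory. In [Gra21, Gra26], injectivity is a consequence of normalization.

We reverse this order by a domain-theoretic argument. The interpretation of types as retractions is classical [Car86]. Coquand and Huber [CH19] and Carneiro et al. [Car+26] combine it with a logical relation to prove injectivity for non-modal theories. We borrow their use of retractions, but work in presheaves of domains and store syntax in the semantic values, which makes a separate logical relation unnecessary. The passage from reduction-free to algorithmic normalization is studied for a non-modal theory in [RF26].

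Our signatures do not cover cubical structure, subtyping, or η-laws for data types. Some restriction on the equations is necessary (Remark 6.5).

### 1.3. Proof outline

Section 2 defines signatures and erasure. Sections 3 and 4 construct the domain model and prove injectivity. Section 5 shows that definitional equality preserves the existence and shape of weak head normal forms. None of these results assumes normalization.

Section 6 defines the normalization function and proves the main theorem. Section 7 applies it, with two supporting proofs deferred to the appendices.

## 2. Modal signatures

Fix a mode theory $\mathcal M$.

### 2.1. Terms and substitutions

We adapt the monadic presentation of syntax [AR99]. As in [CND24], a substitution acts on the variables available under every further lock.

Put $W_m=\coprod_n\mathcal M(n,m)$. A *scope* at mode $m$ is a functor $X:W_m\to\mathbf{Set}$. We regard $X(\xi)$ as the set of variables usable behind a lock $\xi$. For $\mu:n\to m$, define scopes at modes $n$ and $m$ by
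$$X.\{\mu\}=X(\mu\,-),\qquad X.\mu=X+W_m(\mu,-).$$

Fix a set of *sorts*, with a total operation $s^+$ and a partial operation $s*s'$. Fix also a set of *constants*, each with a mode and a list of modalities $\mu_1,\dots,\mu_k$ into that mode. The terms over $X$ are
$$x\in X(1),\qquad s,\qquad \Pi_\mu(A,B),\qquad \lambda_\mu(A,B,b),\qquad \mathrm{app}_\mu(A,B,f,a),\qquad c(t_1,\dots,t_k).$$
Here $A,a$ are over $X.\{\mu\}$, the terms $B,b$ are over $X.\mu$, the term $f$ is over $X$, and $t_i$ is over $X.\{\mu_i\}$. The subscript of $\Pi$, $\lambda$, and $\mathrm{app}$ also includes two sorts $s,s'$ for $A,B$, with $s*s'$ defined. We leave these implicit. The *head* of a term is its outermost symbol, including the subscript.

Natural transformations of scopes act on terms by renaming. In particular, a 2-cell $\alpha:\mu\Rightarrow\nu$ sends a term $t$ over $X.\{\mu\}$ to a term $t^\alpha$ over $X.\{\nu\}$. This renaming is called a *key*. Thus the terms over the various $X.\{\xi\}$ form a scope $\mathrm{Tm}\,X$.

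A *substitution* is a natural transformation $\sigma:X\to\mathrm{Tm}\,Y$. It passes under a lock as $\sigma(\mu\,-)$ and under a binder by weakening, which defines $t[\sigma]$. The identity and associativity laws follow from the usual four inductions for composites of renamings and substitutions. Locks commute with all these operations by definition. Naturality of $\sigma$ makes substitution commute with keys, so composites of substitutions are again natural.

By the Yoneda lemma, extending $\sigma$ to $X.\mu$ amounts to choosing a term $a$ over $Y.\{\mu\}$. We write $b[a]$ when $\sigma$ is the identity. We suppress weakenings, and locks on substitutions.

Contexts are formed as in Section 1.1. Each has a scope, starting from the empty scope for the empty context. Its variables are the expressions $x^\alpha$. The type $\mathrm{ty}(x^\alpha)$ is the declared type of $x$, renamed by $\alpha$ and weakened.

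A *telescope* is a context $\Theta=(\mu_1\mid A_1)\cdots(\mu_k\mid A_k)$ without locks. An *instance* of $\Theta$ over $\Gamma$ is a list of terms $t_i$ over $\Gamma.\{\mu_i\}$, or equivalently a substitution. Whiskering the modalities of the declarations, and the 2-cells on the declared variables, by $\nu$ gives a telescope $\nu\Theta$. Its instances over $\Gamma$ are the instances of $\Theta$ over $\Gamma.\{\nu\}$, with the same expected types.

### 2.2. Signatures

**Definition 2.1.** A *signature* consists of sorts and constants as above. Each constant $c$ has a telescope $\Theta_c$ of arguments and a result type $R_c$ over $\Theta_c$, and is of one of the following kinds.

1. A *former* $F$, for which $R_F$ is a sort. It is designated *data*, *record*, or *irrelevant*. We write $\Theta_F^+$ for $(\delta:\Theta_F).(1\mid F(\delta))$.
2. A *constructor* $c$ of a data former $F$, with $R_c=F(\iota_c)$ for some instance $\iota_c$.
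3. An *eliminator* $E$ of a data former $F$, with $\Theta_E=\nu\Theta_F^+$ for some modality $\nu$. It comes with a term $r_{E,c}$ over $\nu\Theta_c$ for each constructor $c$ of $F$.
4. The *tupling* constant or a *projection* of a record former, as described below.
5. A *postulate*, on which there is no condition.

A record former $F$ comes with a telescope $\Theta_F.(\rho_1\mid B_1)\cdots(\rho_k\mid B_k)$ specifying its fields. Each $\rho_i$ has a chosen left adjoint $\bar\rho_i$ in $\mathcal M$, with unit $\eta_i$ and counit $\varepsilon_i$. For an ordinary field these are all identities.

The tupling constant $\mathrm{mk}(\delta,\vec t\,)$ has this telescope and result type $F(\delta)$. The projection $\mathrm{pr}_i$ has telescope $\bar\rho_i\Theta_F^+$. For $\delta,t$ over $\Gamma$, define a term over $\Gamma.\{\rho_i\}$ by
$$t.i=\mathrm{pr}_i(\delta^{\eta_i},t^{\eta_i}).$$
The result type of $\mathrm{pr}_i(\delta,z)$ is $B_i[\delta,z.1,\dots,z.(i-1)]^{\varepsilon_i}$. One triangle identity shows that the result type of $t.i$ is $B_i[\delta,t.1,\dots,t.(i-1)]$. The other gives
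$$(t.i)^{\varepsilon_i}=\mathrm{pr}_i(\delta,t)\qquad\text{for }\delta,t\text{ over }\Gamma.\{\bar\rho_i\}.\tag{1}$$

### 2.3. Judgments

We say that $A$ is a *type* if $A:s$ for some sort $s$. A context is well-formed if each declaration declares a type in the appropriate locked prefix. The judgment $\tau:\Theta$ means that $\Gamma.\{\mu_i\}\vdash t_i:A_i[t_1,\dots,t_{i-1}]$ for all $i$. Omitting the ambient context $\Gamma$, the typing rules are:

$$\frac{\Gamma\text{ well-formed}}{x:\mathrm{ty}(x)}\qquad
\frac{\Gamma\text{ well-formed}}{s:s^+}\qquad
\frac{t:A\quad A\equiv B:s}{t:B}$$

$$\frac{\Gamma.\{\mu\}\vdash A:s\quad\Gamma.(\mu\mid A)\vdash B:s'}{\Pi_\mu(A,B):s*s'}\qquad
\frac{\Pi_\mu(A,B)\text{ type}\quad\Gamma.(\mu\mid A)\vdash b:B}{\lambda_\mu(A,B,b):\Pi_\mu(A,B)}$$

$$\frac{\Pi_\mu(A,B)\text{ type}\quad f:\Pi_\mu(A,B)\quad\Gamma.\{\mu\}\vdash a:A\quad B[a]\text{ type}}{\mathrm{app}_\mu(A,B,f,a):B[a]}$$

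$$\frac{\Gamma\text{ well-formed}\quad\tau:\Theta_c\quad R_c[\tau]\text{ type}}{c(\tau):R_c[\tau]}$$

We write $\mathrm{ty}(t)$ for the type in the conclusion of the rule for the head of $t$.

Definitional equality $t\equiv u:A$ is the least equivalence relation on terms of type $A$ closed under conversion, congruence, and the equations below. Congruence equates two terms of type $A$ with the same head whose immediate subterms are pairwise equal, in the contexts and at the types prescribed by the first term.

The computation rules have as premises that both sides have the type $\mathrm{ty}$ of the left-hand side:
$$\mathrm{app}_\mu(A,B,\lambda_\mu(A,B,b),a)\equiv b[a],$$
$$\mathrm{pr}_i(\delta,\mathrm{mk}(\delta,\vec t\,))\equiv t_i^{\varepsilon_i},\qquad E(\iota_c[\tau],c(\tau))\equiv r_{E,c}[\tau].$$
The uniqueness rules have as premises that both sides have the displayed type:
$$f\equiv\lambda_\mu(A,B,\mathrm{app}_\mu(A,B,f,x)):\Pi_\mu(A,B),$$
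$$t\equiv\mathrm{mk}(\delta,t.1,\dots,t.k):F(\delta)\quad(F\text{ a record}),\qquad t\equiv u:F(\delta)\quad(F\text{ irrelevant}).$$
The right-hand sides of the first two are called *η-expansions*.

We require of every signature that each $R_c$ is a type in $\Theta_c$, and that $\tau:\nu\Theta_c\vdash r_{E,c}:R_E[\iota_c[\tau],c(\tau)]$. These judgments may use the whole signature, so arbitrary mutual recursion is allowed.

A substitution $\sigma$ from the scope of $\Gamma$ to terms over $\Delta$ is *well-typed*, written $\sigma:\Delta\to\Gamma$, if both contexts are well-formed and $\Delta.\{\xi\}\vdash\sigma(x):\mathrm{ty}(x)[\sigma]$ for every $\xi$ and every variable $x$ of $\Gamma.\{\xi\}$.

**Lemma 2.2.**

1. Well-typed substitutions preserve judgments. This includes weakenings, keys, and replacement of declared types by equal ones.
2. If $t:A$, then the premises of the rule for the head of $t$ hold, $A$ is a type, and $A\equiv\mathrm{ty}(t)$.
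3. If $t$ is well-typed and $\sigma,\sigma'$ are pointwise equal well-typed substitutions, then $t[\sigma]\equiv t[\sigma']$.
4. Replacing the immediate subterms of a well-typed term by equal ones gives an equal, well-typed term.

*Proof.* Part (1) is an induction on derivations, first for renamings and then for substitutions.

For (2), a derivation of $t:A$ ends with the rule for the head of $t$ followed by conversions. Any equation involving $t$ can therefore be converted to any type of $t$. Hence equality at an unspecified type is transitive, and the chain of conversions collapses. That $\mathrm{ty}(t)$ is a type follows from a premise, the rule for sorts, or (1).

Part (3) is an induction on the height of the typing derivation, using congruence. The induction hypothesis for the premise stating that $\mathrm{ty}(t)$ is a type puts both instances at a common type. Part (4) follows from (1) and (3), applied to $B$, to the entries of $\Theta_c$, and to $R_c$. ∎

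We may therefore omit the type from an equation.

**Example 2.3.** The modal type $\langle\mu\mid A\rangle$ is a data former with telescope $(\mu\mid A:s)$ and a constructor $\mathrm{mod}_\mu$ with telescope $(\mu\mid A:s)(\mu\mid a:A)$. For each $\nu$ it has an eliminator with telescope $(\nu\mu\mid A:s)(\nu\mid z:\langle\mu\mid A\rangle)$ and result type
$$\big(C:(\nu\mid\langle\mu\mid A\rangle)\to s\big)\to\big((\nu\mu\mid a:A)\to C\,\mathrm{mod}_\mu(A,a)\big)\to C\,z.$$
Its right-hand side is $\lambda C\,b.\ b\,a$. In general, motives and methods are supplied after the eliminated term.

Dependent sums and the unit type are records. A record with telescope $(\rho\mid A:s)$ and one field $(\rho\mid A)$ has the rules of Shulman's negative modalities [Shu23].

### 2.4. Erasure

A signature is *ordinary* if its mode theory is the terminal 2-category.

**Definition 2.4.** Let $\mathcal S$ be a signature over $\mathcal M$ and $\mathcal T$ an ordinary signature. A map $|{-}|$ from the sorts and constants of $\mathcal S$ to those of $\mathcal T$ extends to terms and contexts by deleting locks, modalities, and 2-cells. We say that $\mathcal S$ *decorates* $\mathcal T$ if this map preserves the operations on sorts, the kinds of constants, and all the data of Definition 2.1.

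We say that $\mathcal S$ *covers* $\mathcal T$ if, moreover, it contains at some mode a copy of $\mathcal T$ which uses only identity cells and erases to $\mathcal T$.

**Lemma 2.5.** Erasure commutes with $\mathrm{ty}$ and with the substitutions occurring in the rules, and it preserves judgments.

*Proof.* Say that $\sigma$ erases to $\sigma_0$ if $|\sigma(x^\alpha)|=\sigma_0(x)$ for all variables under all locks. This property persists under locks and binders, so it implies $|t[\sigma]|=|t|[\sigma_0]$. Keys erase to identities. Weakenings, instances, and substitutions $[a]$ erase to their ordinary counterparts. Thus every rule erases to a rule. ∎

In particular, every signature decorates its own erasure. Every ordinary signature is covered by the signature with one copy of it at each mode.

## 3. Prerequisites for the inversion model

Fix a signature. Let $\mathcal C_m$ be the category of well-formed contexts at mode $m$ and well-typed substitutions. A *predomain* at mode $m$ is a functor from $\mathcal C_m^{\mathrm{op}}$ to directed-complete posets (dcpos) and Scott-continuous maps.

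Products and coproducts of predomains are pointwise. The exponential $Y^X(\Delta)$ is the dcpo of natural continuous maps $\mathcal C_m(-,\Delta)\times X\to Y$. A modality acts by $\mu^*X(\Delta)=X(\Delta.\{\mu\})$, and restriction along a key gives $(-)^\alpha:\mu^*X\to\nu^*X$. Let $\mathbb T_m$ be the discrete predomain of well-typed terms modulo $\equiv$.

### 3.1. Partial elements

An element of $LX(\Delta)$ is a sieve on $\Delta$ together with a compatible family of elements of $X$ indexed by it. We order these by inclusion of sieves and pointwise comparison on the smaller sieve. Then $LX$ is a predomain, and its restriction maps preserve the least element $\bot$ given by the empty sieve.

Write $d\Downarrow x$ if $d$ is defined at the identity with value $x$, and in that case identify $d$ with $x$. An element $d$ is determined by the relations $d\sigma\Downarrow x$ satisfied by its restrictions.

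An *open* $U\subseteq Y$ is a subpresheaf which is Scott-open at each context. A morphism $g:U\to LX$ extends to $Y$. We write the extension as $[y\in U]\,g(y)$ and define it by
$$[y\in U]\,g(y)\Downarrow x\iff y\in U\text{ and }g(y)\Downarrow x.$$
It is natural because $U$ is a subpresheaf, and continuous because $U$ is Scott-open. It depends continuously on $g$.

### 3.2. The domain equation

Given predomains $D_m$, put $V_m=\mathbb T_m\times D_m$. From now on we omit modes.

**Definition 3.1.** An *environment* $\gamma\in\mathrm{Env}(\Gamma)(\Delta)$ assigns to each variable of $\Gamma.\{\xi\}$ an element of $V(\Delta.\{\xi\})$, naturally in $\xi$. Its first components must be induced by some well-typed substitution $\sigma:\Delta\to\Gamma$. We write $t\gamma$ for the class of $t[\sigma]$, which is well-defined by Lemma 2.2(3).

Environments form a predomain under the pointwise order. They can be locked, which we do silently. An environment for $\Gamma.(\mu\mid A)$ is a pair $(\gamma,(u,d))$ with $(u,d)\in\mu^*V$ and $u:A\gamma$. For a telescope, $\mathrm{Env}(\nu\Theta)=\nu^*\mathrm{Env}(\Theta)$.

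**Definition 3.2.** The predomain $N(D)$ of *nodes* is the coproduct whose elements are:

- sorts $s$;
- $\mathsf{pi}_\mu(A,B,a,g)$, where $\Pi_\mu(A,B)$ is a type, the pair $(A,B)$ is taken up to componentwise equality, $a\in\mu^*D$, and $g\in D^{\mu^*V}$;
- $\mathsf{fun}_\mu(g)$, where $g\in D^{\mu^*V}$;
- $c(\theta)$, where $c$ is a former or constructor and $\theta\in\mathrm{Env}(\Theta_c)$;
- $\mathsf{tup}_F(d_1,\dots,d_k)$, where $F$ is a record former and $d_i\in\rho_i^*D$.

**Lemma 3.3.** There is a family of predomains with $D\cong LN(D)$.

*Proof.* We use the theorem of Smyth and Plotkin [SP82] in the following form. Suppose a category is enriched in pointed dcpos with strict composition, and has a zero object and limits of $\omega^{\mathrm{op}}$-chains of projections. Then every locally continuous mixed-variance functor $H$ on it has an object $D\cong H(D,D)$.

Take the category of mode-indexed families of predomains with least elements, in which restrictions and morphisms are strict. Its zero object and the required limits are pointwise. The operations defining $LN(D)$ are locally continuous, contravariantly in exponents and covariantly elsewhere. ∎

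Fix such a $D$. For $v\in\mu^*V$, and for the $i$-th field of a record former $F$, define
$$\mathsf{ap}_\mu(d,v)=[d\Downarrow\mathsf{fun}_\mu(g)]\,g(v),\qquad
\pi_i(d)=[d\Downarrow\mathsf{tup}_F(\vec d\,)]\,d_i^{\varepsilon_i},\qquad d.i=\pi_i(d^{\eta_i}).$$
Here $\pi_i$ is a morphism $\bar\rho_i^*D\to D$. Naturality and the triangle identities give
$$\mathsf{tup}_F(\vec d\,).i=d_i,\qquad(d.i)^{\varepsilon_i}=\pi_i(d).\tag{2}$$

## 4. The inversion model

We construct morphisms $p:D\times\mathbb T\times D\to D$ at each mode, and $h_c:\mathrm{Env}(\Theta_c)\to D$ for each eliminator or postulate $c$. The fixed points of $p(a,t,-)$ will be the admissible values of the term $t$ at the semantic type $a$.

**Definition 4.1.** Given any $(p,h)$, define $[\![t]\!]:\mathrm{Env}(\Gamma)\to D$ by recursion on well-typed terms. Abbreviate
$$\langle t\rangle\gamma=(t\gamma,[\![t]\!]\gamma),\qquad
\mathsf{abs}_A(b)\gamma=\Big((u,e)\mapsto[u:A\gamma]\ [\![b]\!]\big(\gamma,(u,p([\![A]\!]\gamma,u,e))\big)\Big).$$
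A variable denotes the second component of its value in $\gamma$, and a sort denotes itself. The other clauses are
$$\begin{aligned}
[\![\Pi_\mu(A,B)]\!]\gamma&=\mathsf{pi}_\mu\big((A,B)\gamma,[\![A]\!]\gamma,\mathsf{abs}_A(B)\gamma\big),\\
[\![\lambda_\mu(A,B,b)]\!]\gamma&=\mathsf{fun}_\mu(\mathsf{abs}_A(b)\gamma),\\
[\![\mathrm{app}_\mu(A,B,f,a)]\!]\gamma&=\mathsf{ap}_\mu([\![f]\!]\gamma,\langle a\rangle\gamma),\\
[\![\mathrm{mk}(\delta,\vec t\,)]\!]\gamma&=\mathsf{tup}_F([\![t_1]\!]\gamma,\dots,[\![t_k]\!]\gamma),\\
[\![\mathrm{pr}_i(\delta,t)]\!]\gamma&=\pi_i([\![t]\!]\gamma),\\
[\![c(\tau)]\!]\gamma&=c(\langle\tau\rangle\gamma)&&\text{for a former or constructor},\\
[\![c(\tau)]\!]\gamma&=h_c(\langle\tau\rangle\gamma)&&\text{for an eliminator or postulate}.
\end{aligned}$$

We now take $(p,h)$ to be the least solution of the following equations. The map $p$ is specified on three disjoint opens and extended as in Section 3.1. Where $\theta$ occurs inside a term, it stands for its first components.

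1. If $a$ is a sort or the node of a data former, then $p(a,t,d)=d$.
2. If $a\Downarrow\mathsf{pi}_\mu(A,B,a_0,g)$ and $t:\Pi_\mu(A,B)$, then
$$p(a,t,d)=\mathsf{fun}_\mu\Big((u,e)\mapsto[u:A]\ p\big(g(v),\mathrm{app}_\mu(A,B,t,u),\mathsf{ap}_\mu(d,v)\big)\Big),$$
where $v=(u,p(a_0,u,e))$.
3. If $a\Downarrow F(\theta)$ for a record former $F$ and $t:F(\theta)$, then $p(a,t,d)=\mathsf{tup}_F(e_1,\dots,e_k)$, where
$$e_i=p\big([\![B_i]\!](\theta,v_1,\dots,v_{i-1}),\,t.i,\,d.i\big),\qquad v_i=(t.i,e_i).$$

In particular, $p(a,t,d)=\bot$ when $a$ is the node of an irrelevant former. Finally,
$$h_c(\theta)=p([\![R_c]\!]\theta,\,c(\theta),\,d).$$
For a postulate we take $d=\bot$. For an eliminator $E$ of $F$, with $(z,e)$ the last entry of $\theta$, we take
$$d=[e\Downarrow c'(\theta')\text{ for a constructor }c'\text{ of }F]\ [\![r_{E,c'}]\!]\theta'.$$

All right-hand sides are morphisms of predomains depending continuously on $(p,h)$. The least solution therefore exists, as the supremum of the iterates from $\bot$.

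**Lemma 4.2.** Each map $p(a,t,-)$ is idempotent.

*Proof.* The property holds for $\bot$ and passes to suprema of chains, so it suffices to show that one iteration preserves it. Since elements are determined by the $\Downarrow$-behaviour of their restrictions, we may assume that $(a,t)$ lies in one of the three opens.

The first case is immediate. In the second, iterating twice applies $p(a_0,u,-)$ twice to the argument and $p(g(v),\mathrm{app}_\mu(A,B,t,u),-)$ twice to the result. Both maps are idempotent by hypothesis. In the third, (2) and induction on $i$ show that the second application recomputes the same $e_i$. ∎

**Lemma 4.3.** For well-typed $t$ and $\sigma$,
$$[\![t^\alpha]\!]\gamma=([\![t]\!]\gamma)^\alpha,\qquad[\![t[\sigma]]\!]\gamma=[\![t]\!](\langle\sigma\rangle\gamma),$$
where $\langle\sigma\rangle\gamma$ sends $x$ to $\langle\sigma(x)\rangle\gamma$.

*Proof.* First prove the second equation for renamings, by induction on $t$. Naturality of $\gamma$ says that precomposing it with a key is the same as restricting it along that key. Naturality of $[\![t]\!]$ then gives the first equation, which shows that $\langle\sigma\rangle\gamma$ is an environment for every $\sigma$.

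The general case is another induction on $t$. Under a binder, the lifted substitution sends $(\gamma,v)$ to $(\langle\sigma\rangle\gamma,v)$, by the case of weakening. ∎

Say that $(t,d)$ *fits* $a$ if $p(a,t,d)=d$. An environment $\gamma$ is *valid* if $\gamma(x)$ fits $[\![\mathrm{ty}(x)]\!]\gamma$ for every variable under every lock. Validity is preserved by restriction and locking. By Lemma 4.3, it is also preserved by extension with a value fitting $[\![A]\!]\gamma$.

**Lemma 4.4.** Let $\gamma$ be valid.

1. If $t:A$, then $\langle t\rangle\gamma$ fits $[\![A]\!]\gamma$.
2. If $t\equiv u:A$, then $[\![t]\!]\gamma=[\![u]\!]\gamma$.

*Proof.* We use simultaneous induction on the height of derivations, for all valid environments, and apply Lemma 4.3 silently.

*Structural rules.* Variables fit by validity. Conversion and the equivalence rules follow from the induction hypothesis. So does congruence: equal subterms give equal syntactic labels, and by Lemma 4.2 the map $\mathsf{abs}$ evaluates a body only in valid environments.

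*Sorts, Π-types, formers, and constructors.* Their types are sorts or data types, at which every value fits.

*Functions.* For $u:A\gamma$, write $v=(u,p([\![A]\!]\gamma,u,e))$. Suppose first that $t=\lambda_\mu(A,B,b)$. Applying $t\gamma$ to $u$ gives the class $b(\gamma,v)$, by the β-rule with matching annotations. Hence $p([\![\Pi_\mu(A,B)]\!]\gamma,t\gamma,[\![t]\!]\gamma)$ sends $(u,e)$ to
$$[u:A\gamma]\ p\big([\![B]\!](\gamma,v),\,b(\gamma,v),\,[\![b]\!](\gamma,v)\big).$$
By the induction hypothesis for $b$, this is the value of $\mathsf{abs}_A(b)\gamma$ at $(u,e)$. So $\langle t\rangle\gamma$ fits.

Next suppose $f:\Pi_\mu(A,B)$. The induction hypothesis gives $[\![f]\!]\gamma=\mathsf{fun}_\mu(k)$, where
$$k(u,e)=[u:A\gamma]\ p\big([\![B]\!](\gamma,v),\,(f\gamma)\,u,\,k(v)\big).$$
Evaluating this equation at $v$ shows that $((f\gamma)\,u,k(v))$ fits $[\![B]\!](\gamma,v)$. Taking $v=\langle a\rangle\gamma$ validates the application rule. It also follows that $k(u,e)=[u:A\gamma]\,k(v)$, which is the η-law. The β-law holds because $\langle a\rangle\gamma$ fits $[\![A]\!]\gamma$.

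*Records.* For $t=\mathrm{mk}(\delta,\vec t\,)$, induction on $i$ gives $t.i\equiv t_i$. Then (2) and the induction hypotheses give $v_i=\langle t_i\rangle\gamma$ in the third equation for $p$, so the tuple fits.

For any $t:F(\delta)$, the induction hypothesis gives $[\![t]\!]\gamma=\mathsf{tup}_F(\vec e\,)$, with $\vec e$ as in that equation. By (2), $e_i=[\![t.i]\!]\gamma$. This is the η-law, and the equation defining $e_i$ says that $\langle t.i\rangle\gamma$ fits its type. When $t$ lies behind the lock $\bar\rho_i$, restricting along $\varepsilon_i$ and using (1) validates the rule for $\mathrm{pr}_i$. The β-law is the definition of $\pi_i$.

*Eliminators and postulates.* Their values fit by Lemma 4.2. Consider a computation rule $l\equiv r$ for an eliminator. Its left-hand side denotes
$$p([\![\mathrm{ty}(l)]\!]\gamma,\,l\gamma,\,[\![r]\!]\gamma).$$
Since $l\gamma=r\gamma$, the induction hypothesis for the premise $r:\mathrm{ty}(l)$ identifies this with $[\![r]\!]\gamma$.

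*Irrelevance.* Both sides fit the node of an irrelevant former, so both denote $\bot$. ∎

A term is *rigid* if it is a sort, a Π-type, or an instance of a former or constructor.

**Theorem 4.5 (Inversion).** Over any signature, definitionally equal rigid terms have the same head and pairwise equal immediate subterms.

*Proof.* Every well-formed $\Gamma$ has a valid environment lying over its identity substitution. We construct it by induction on $\Gamma$. At a lock, lock the environment. At a declaration $(\mu\mid A)$, weaken it and extend it by $(x,p([\![A]\!]\gamma,x,\bot))$.

By Lemma 4.4, equal rigid terms denote the same node in this environment. That node records the head and the equality classes of the immediate subterms. ∎

## 5. Weak head reduction

A *frame* is one of $\mathrm{app}_\mu(A,B,\square,a)$, $\mathrm{pr}_i(\delta,\square)$, or $E(\delta,\square)$. A *stack* $K$ is a composite of frames, and its hole may lie behind locks. Define contraction, ignoring annotations, by
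$$\mathrm{app}_\mu(A,B,\lambda_\mu(A',B',b),a)\mapsto b[a],$$
$$\mathrm{pr}_i(\delta,\mathrm{mk}(\delta',\vec t\,))\mapsto t_i^{\varepsilon_i},\qquad E(\delta,c(\tau))\mapsto r_{E,c}[\tau].$$
Weak head reduction is the relation $K[t]\to K[t']$ for $t\mapsto t'$. It is deterministic and stable under substitution.

A term is *canonical* if it is rigid, an abstraction, or a tuple. It is *neutral* if it is $K[x]$, or $K[c(\tau)]$ for a postulate $c$. A *weak head normal form* (whnf) is a canonical or neutral term.

**Lemma 5.1.** A well-typed term is either a whnf or reduces to a definitionally equal term.

*Proof.* Write the term as $K[t]$ with $K$ maximal. If it is not a whnf, then $t$ is canonical and $K$ is nonempty. Both $\mathrm{ty}(t)$ and the type required by the innermost frame are rigid. By Theorem 4.5, that frame and $t$ form a redex. Moreover, its annotations satisfy $(A,B)\equiv(A',B')$, or $\delta\equiv\delta'$, or $\delta\equiv\iota_c[\tau]$.

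Use Lemma 2.2(4) to make the annotations match. The contractum has the required type by substitution. For a projection we also use $\mathrm{mk}(\delta',\vec t\,).j\equiv t_j$ for $j<i$, obtained by induction on $i$. The computation rule and congruence now apply. ∎

The *components* of a rigid term are its immediate subterms. The components of a neutral term are the arguments of its postulate, if there is one, and the arguments $a$ of its application frames.

The *skeleton* of a rigid term is its head. The skeleton of a neutral term consists of its postulate or variable, including the 2-cell, and the heads of its frames. Write $w\asymp w'$ if $w,w'$ have the same skeleton and pairwise equal components. This relation is transitive.

We wish to show that equal terms reduce to $\asymp$-related whnfs. We use a simulation argument in the spirit of Howe [How96].

**Definition 5.2.** Generate a relation $t\sim u$ by the following clauses, each with the side condition $t\equiv u$.

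1. The terms are the same variable, or have the same head and related immediate subterms.
2. Their type is an instance of an irrelevant former.
3. We have $t\mapsto t_0$ and $t_0\sim u$, or symmetrically.
4. The term $t$ is an η-expansion of $t_0$ and $t_0\sim u$, or symmetrically.

**Lemma 5.3.** The relation $\sim$ is reflexive on well-typed terms and symmetric, and its transitive closure is $\equiv$. If $t\sim u$ and $\sigma,\sigma'$ are pointwise related well-typed substitutions, then $t[\sigma]\sim u[\sigma']$.

*Proof.* Reflexivity follows by induction on terms. Stability under renaming and context conversion, symmetry, and the substitution property follow, in this order, by induction on $\sim$. We use that contraction, η-expansion, and irrelevance are stable under substitution. Lemma 2.2 supplies the side conditions.

Each generating equation of $\equiv$ lies in $\sim$, by clauses (2)–(4) and reflexivity. For congruence, pad the chains relating the subterms to a common length and apply clause (1) at each step. The intermediate terms are well-typed by Lemma 2.2(4). ∎

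Call a type *extensional* if it is equal to a Π-type or to an instance of a record or irrelevant former. By Theorem 4.5, sorts and data types are not extensional.

**Theorem 5.4.** Suppose $t\equiv u$ at a type which is not extensional. If $t$ reduces to a whnf $w$, then $u$ reduces to a whnf $w'\asymp w$.

*Proof.* Write $K\sim K'$ if the stacks have the same sequence of heads and the arguments of corresponding application frames are related. By Lemma 5.3 it suffices to prove the following.

> Let $K[t]$ and $K'[u]$ be well-typed at types which are not extensional, with $K\sim K'$ and $t\sim u$. If $K[t]$ reaches a whnf $w$ in $n$ steps, then $K'[u]$ reaches a whnf $w'\asymp w$.

We use induction on $n$ and then on the derivation of $t\sim u$. Reduction preserves typing by Lemma 5.1.

*Clause (2).* This case cannot occur. If $K$ is empty, the type of $t$ is not extensional. Otherwise it is a Π-type, record type, or data type, and Theorem 4.5 applies.

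*Clause (3).* If $t\mapsto t_0$, then $K[t]\to K[t_0]$ and $n$ decreases. If $u\mapsto u_0$, then $K'[u]\to K'[u_0]$ and the derivation decreases.

*Clause (4).* Suppose that $t$ is an η-expansion of $t_0$. Its type is extensional, so $K$ is nonempty and its innermost frame forms a redex with $t$. The contractum is $\mathrm{app}_\mu(A,B,t_0,a)$ or, by (1), $\mathrm{pr}_i(\delta,t_0)$. Thus $K[t]\to K_1[t_0]$, where $K_1$ differs from $K$ only in annotations. We have $K_1\sim K'$, and $n$ decreases. If $u$ is the expansion, the same step on the right decreases the derivation.

*Clause (1).* If $t$ is a variable or an instance of a postulate, both sides are neutral and $K[t]\asymp K'[u]$. If $t$ is an application, projection, or elimination, move the outer frames of $t$ and $u$ into the stacks. The derivation decreases.

It remains to treat canonical $t$. If $K$ is empty, then $t$ is rigid because of its type, and $t\asymp u$. Otherwise both sides contract against their innermost frames. The contracta form one of the pairs
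$$(b[a],\,b'[a']),\qquad(t_i^{\varepsilon_i},\,u_i^{\varepsilon_i}),\qquad(r_{E,c}[\tau],\,r_{E,c}[\tau']).$$
The substitutions are well-typed by Theorem 4.5, so each pair is related by Lemma 5.3. Again $n$ decreases. ∎

## 6. The normalization function

### 6.1. Normal forms

As in [Gra21], normal forms are β-normal and η-long, and are attached to terms up to definitional equality.

**Definition 6.1.** The *normal forms* of $\Gamma\vdash t:A$ are the finite trees generated as follows.

1. If $A\equiv\Pi_\mu(A_0,B)$ and $u$ is a normal form of $\mathrm{app}_\mu(A_0,B,t,x)$ in $\Gamma.(\mu\mid A_0)$, then $\lambda u$ is a normal form of $t$.
2. If $A$ is equal to a record type and each $u_i$ is a normal form of $t.i$, then $(u_1,\dots,u_k)$ is a normal form of $t$.
3. If $A$ is equal to an instance of an irrelevant former, then $\star$ is a normal form of $t$.
4. If $A$ is equal to a sort, a data type, or a neutral term, and $t\equiv w$ for a whnf $w$, then the skeleton of $w$ together with normal forms of its components is a normal form of $t$.

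A signature is *normalizing* if every well-typed term has a normal form. Since types are terms, this includes types.

Theorem 5.4, applied to types, shows that the four conditions on $A$ exclude one another. In particular, the whnf in clause (4) is rigid or neutral.

**Lemma 6.2.**

1. Equal terms have the same normal forms. Normal forms are preserved by weakening and context conversion.
2. A term has at most one normal form.
3. Terms of the same type with a common normal form are equal.

*Proof.* Each part is an induction on the normal form. Part (1) follows from Lemma 2.2.

For (2), any two normal forms of a term arise from the same clause. In clauses (1) and (2), Theorem 4.5 shows that the chosen annotations are equal, so the premises concern equal terms. Clause (3) is immediate. In clause (4), the chosen whnfs satisfy $w\asymp w'$ by Theorem 5.4.

For (3), the first three clauses follow from the uniqueness rules, treating the fields of a record in order. In clause (4), we have two whnfs with the same skeleton. If they are rigid, compare their components from left to right. Equality of the earlier components makes the contexts and types of the next pair equal, so the induction hypothesis applies. The arguments of a postulate are treated in the same way.

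For neutrals, proceed outwards through the stack. Once the terms in the holes of two corresponding frames are equal, so are their types. Theorem 4.5 then equates the annotations of the frames. Application arguments consequently have equal types, and are equal by induction. Congruence finishes the step. ∎

### 6.2. The proof of the normalization theorem

Define a partial function $\mathbf{nf}$ on well-typed terms as follows. Given $t$, reduce $\mathrm{ty}(t)$ to a whnf. If the result is a Π-type, record type, or irrelevant type, follow clause (1), (2), or (3) of Definition 6.1 recursively. Otherwise, reduce $t$ to a whnf and recurse on its components.

**Theorem 6.3.** Let $\mathcal M$ be any mode theory, and let $\mathcal S$ be a signature over $\mathcal M$ decorating an ordinary signature $\mathcal T$. Let $t,t':A$ be terms of $\mathcal S$.

1. The function $\mathbf{nf}$ is defined at $t$ exactly when $t$ has a normal form, and it then returns the unique normal form of $t$.
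2. If $t$ has a normal form, then $t\equiv t'$ exactly when $\mathbf{nf}(t')$ is defined and equal to $\mathbf{nf}(t)$.
3. The term $t$ has a normal form if and only if $|t|$ has one. In that case $|\mathbf{nf}(t)|=\mathbf{nf}(|t|)$, and the two computations perform the same number of reduction steps.

Consequently, if $\mathcal T$ is normalizing, then so is $\mathcal S$. If $\mathcal S$ covers $\mathcal T$, the converse also holds.

*Proof.* By Lemma 5.1, any output of $\mathbf{nf}$ is a normal form of its input. Conversely, suppose that $u$ is a normal form of $t$. We show that the computation returns $u$, by induction on $u$.

The type of $t$ is equal to a whnf. By Theorem 5.4, $\mathrm{ty}(t)$ reduces to a whnf with the same skeleton and equal components. The algorithm therefore selects the clause which produced $u$. In clause (4), a second use of Theorem 5.4 shows that $t$ reduces to some $w'\asymp w$. In every case, the recursive calls are on terms equal to those in the premises of the clause. Lemma 6.2(1) and the induction hypothesis apply. This proves (1), and (2) follows from Lemma 6.2.

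For (3), compare the computations on $t$ and $|t|$. By Lemma 2.5, erasure commutes with $\mathrm{ty}$ and sends a reduction step to a reduction step. It sends a whnf to a whnf of the same kind, and preserves the kinds of formers. By Lemma 5.1, every term encountered either reduces or is a whnf. Since reduction is deterministic, a reduction sequence and its erasure have the same length, finite or infinite.

Erasure also commutes with taking components, applying a term to a fresh variable, and forming $t.i$. The two computations therefore select the same clauses and make corresponding recursive calls. One terminates exactly when the other does, and their outputs correspond. Now apply (1) to both signatures.

Finally, if $\mathcal S$ covers $\mathcal T$, every well-typed term of $\mathcal T$ is the erasure of its copy in $\mathcal S$. ∎

**Corollary 6.4.** Let $\mathcal S$ decorate a normalizing signature. Suppose that the operations of $\mathcal M$ and the data of $\mathcal S$ are computable, and that equality of modes, sorts, and constants and definedness of $*$ are decidable. Then conversion and type checking are decidable relative to equality of 1-cells and 2-cells in $\mathcal M$.

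*Proof.* To decide conversion, compute and compare normal forms. To compare two types, first compare their sorts, which are found by reduction.

Type checking proceeds by recursion on terms, checking premises from left to right. When a premise $t:A$ is reached, $A$ is already known to be a type. The premise holds exactly when $t$ is well-typed and $\mathrm{ty}(t)\equiv A$. The premises that $B[a]$ and $R_c[\tau]$ are types follow from the others by substitution. ∎

**Remark 6.5.** These results do not extend to arbitrary equations. Take $*$ to be nowhere defined, postulate types $P,B$ and terms $a,b:B$, and add the rule that $a\equiv b$ whenever there is a term of type $P$. The only nontrivial equation is $a\equiv b$, and every term of type $P$ is a variable. The ordinary theory thus has computable normal forms: replace $b$ by $a$ whenever the context declares a variable of type $P$.

In the modal context $(\mu\mid P).\{\nu\}$, however, $a\equiv b$ holds exactly when a 2-cell $\mu\Rightarrow\nu$ exists. Let the modalities be words in the generators of a finitely presented monoid with unsolvable word problem. Put one 2-cell between two words when they are equal in the monoid, coded by any derivation of that equality. Equality of cells is then decidable, but conversion is not.

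## 7. Normalizing signatures

**Definition 7.1.** Take sorts $\mathsf{Prop}<\mathsf U_0<\mathsf U_1<\cdots$, with $s^+$ the next sort. Put $s*\mathsf{Prop}=\mathsf{Prop}$, and $s*s'=\max(s,s')$ otherwise. An ordinary signature on these sorts is *standard* if it is built by a finite or infinite sequence of the following declarations, whose data are well-formed over the preceding ones.

1. A postulate or an irrelevant former.
2. A record former of sort $\mathsf U_i$ whose fields have sorts at most $\mathsf U_i$.
3. An inductive family [Dyb94] $F(q,j):\mathsf U_i$, with parameters $q$, indices $j$, and finitely many constructors
$$c\big(q,\ a:A,\ (f_k:(b:B_k)\to F(q,j_k))_k\big):F(q,j_0).$$
Here $A$ and $B_k$ are telescopes of types of sorts at most $\mathsf U_i$. These and the index terms do not mention $F$ or the $f_k$. For each sort there is a recursor, whose result type quantifies over the usual motive $C$ and methods $\vec m$, with rule
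$$\mathrm{rec}(q,j_0,c(q,a,\vec f\,))\equiv\lambda C\,\vec m.\ m_c\,a\,\vec f\ \big(\lambda b.\ \mathrm{rec}(q,j_k,f_k\,b)\,C\,\vec m\big)_k.$$
4. A universe à la Tarski: a data former $\mathsf{Uni}:\mathsf U_1$ with one eliminator $\mathsf{El}(a):\mathsf U_1$. Its constructors are codes for Π and for the types $\Sigma$, $\mathsf{Bool}$, $\mathsf{Id}$, and $\mathsf{Box}$ at $\mathsf U_1$, where $\mathsf{Box}$ is the erasure of the modal type. A code decodes either to the corresponding type (a *strict* universe), or to a record with that type as its only field (a *weak* universe).

**Theorem 7.2.** Assuming a sequence of inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, every standard signature is normalizing.

This statement involves no modalities. Appendix A proves it by the realizability method of Altenkirch [Alt93] and Barras [Bar12]. The cardinals are used only there.

**Corollary 7.3.** Under the same assumption, every decoration of a standard signature, over every mode theory, has unique normal forms. Under the hypotheses of Corollary 6.4, its type-checking problem reduces to equality in the mode theory.

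*Proof.* Combine Theorems 7.2 and 6.3 with Corollary 6.4. ∎

This covers a hierarchy of universes à la Russell, an impredicative sort, a unit type with η, definitionally irrelevant propositions, and negative modalities. It covers crisp induction for every inductive family and every modality $\nu$: annotate with $\nu$ the telescope of the recursor, the arguments of $C$, and the variables $a,\vec f,b$ of the methods. Constructors may also have modal recursive arguments. For instance, given a 2-cell $1\Rightarrow\ell$, the type with constructors $\mathsf{zero}$ and $\mathsf{suc}:(\ell\mid G)\to G$ decorates the natural numbers.

Finally, we locate the theory of [Gra21, Gra26]. Let $\mathcal S_{\mathrm{MTT}}$ have sorts $\mathsf U_1,\mathsf U_2,\dots$. At each mode it has $\Sigma$, $\mathsf{Bool}$, $\mathsf{Id}$, and the modal types of Example 2.3, all at $\mathsf U_1$ and with eliminators into $\mathsf U_1$. It also has a weak universe with codes for these types and for every $\Pi_\mu$. It decorates a standard signature.

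**Proposition 7.4.** In each context of MTT, the types and terms of MTT correspond bijectively, up to definitional equality, to the types of sort $\mathsf U_1$ in $\mathcal S_{\mathrm{MTT}}$ and their terms. The normal forms agree up to redundant annotations.

The proof is in Appendix B. It is the only place where we use Gratzer's normalization theorem.

## Appendix A. Normalization for standard signatures

We use named variables and consider all terms, whether or not they are well-typed. Count the body of an abstraction and the fields of a tuple as their components. Define three sets of terms.

- $\mathcal N$ is the least set containing every term which reduces to a whnf with all components in $\mathcal N$.
- $\mathcal N_0$ consists of the members of $\mathcal N$ whose whnf is neutral.
- $\mathcal F$ is the least set containing every $A\in\mathcal N$ whose whnf satisfies the following conditions. If it is $\Pi(A_0,B)$, then $A_0\in\mathcal F$ and $B[e]\in\mathcal F$ for all $e\in\mathcal N_0$. If it is a record type $F(\delta)$, then $B_i[\delta,\vec e\,]\in\mathcal F$ for all $i$ and all $\vec e$ in $\mathcal N_0$.

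**Lemma A.1.** In a standard signature, every well-typed term lies in $\mathcal N$ and every type lies in $\mathcal F$.

*Proof.* A set of terms is *saturated* if it lies between $\mathcal N_0$ and $\mathcal N$ and is closed under weak head expansion. All three sets above are saturated. A *semantic type* is a nonempty set together with a saturated set of realizers for each element. We write $t\Vdash x$ for realizability.

Interpret $\mathsf U_i$ by the set of semantic types in $V_{\kappa_i}$, and $\mathsf{Prop}$ by the set of semantic types with carrier $\{\emptyset\}$. Each of their elements has realizer set $\mathcal F$.

The carrier of $\Pi(X,Y)$ consists of all dependent functions. Following Aczel [Acz99], encode $f$ as $\{(x,y):y\in f(x)\}$. A product of copies of $\{\emptyset\}$ is then $\{\emptyset\}$, so products lie in the prescribed sorts. Put $t\Vdash f$ if $t\in\mathcal N$ and $t\,u\Vdash f(x)$ whenever $u\Vdash x$, for all type annotations on the application. These sets are saturated, and they satisfy:

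> $(*)$ If $b[u]\Vdash f(x)$ whenever $u\Vdash x$, then $\lambda(A,B,b)\Vdash f$.

Indeed, $X$ is nonempty and variables realize every element, so $b\in\mathcal N$. The rest is closure under expansion.

Given functions interpreting the constants, we obtain the usual partial set-theoretic interpretation of annotated terms. For each valuation of the context, soundness asserts that:

- a well-typed term denotes an element of its type;
- substituting realizers for its variables gives a realizer of that element;
- equal terms denote the same element.

This follows by induction on derivations, provided the constants satisfy their rules. Abstraction uses $(*)$, and β and η hold for set-theoretic functions. A Π-type lands in $\mathcal F$ because members of $\mathcal N_0$ realize every element of its domain. We interpret the constants in order, using soundness for those already interpreted.

*Postulates and irrelevant formers.* A postulate denotes any chosen element, and its instances on realizers lie in $\mathcal N_0$. An irrelevant former denotes $\{\emptyset\}$ with realizer set $\mathcal N$.

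*Records.* Take the set of dependent tuples. A term realizes a tuple if it lies in $\mathcal N$ and its projections, with any annotations, realize the entries. Tupling is sound by closure under expansion. The former lands in $\mathcal F$ by soundness for its field types, with neutral realizers for the earlier fields.

*Inductive families.* For fixed parameters, take the least indexed family which contains an extra element $\bot$ at every index and is closed under forming $(c,a,\vec f\,)$. Its members lie in $V_{\kappa_i}$, because the constructor data and arities do. Define realizers by recursion. Those of $\bot$ are $\mathcal N_0$. Those of $(c,a,\vec f\,)$ are $\mathcal N_0$ together with the terms reducing to $c(q',a',\vec f')$, where $q'$ lies in $\mathcal N$, $a'\Vdash a$, and $\vec f'\Vdash\vec f$.

Define the recursor arbitrarily at $\bot$ and by its computation rule elsewhere. We claim that, for $t\Vdash z$ and arbitrary $q',j'$, the term $\mathrm{rec}(q',j',t)$ realizes its value at $z$. Use induction on $z$. If $t\in\mathcal N_0$, the whole term lies in $\mathcal N_0$. Otherwise it reduces to an instance of the right-hand side of the rule. This is a realizer by $(*)$ and the induction hypotheses for the elements $f_k(b)$.

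*The Tarski universe.* Interpret $\mathsf{Uni}$ by the semantic types in $V_{\kappa_0}$, each realized by the saturated set $\{t\in\mathcal N:\mathsf{El}(t)\in\mathcal F\}$. Interpret $\mathsf{El}$ as the identity, and then interpret the auxiliary records, if any. A code denotes the value of its decoding. This lies in $V_{\kappa_0}$, which is closed under the five operations and unary tuples. On realizers $\tau$, the term $\mathsf{El}(c(\tau))$ reduces to its decoding, which lies in $\mathcal F$ by soundness. Hence $c(\tau)$ is a realizer.

Every context has a valuation because all carriers are nonempty. Its variables realize that valuation, and the lemma follows. ∎

*Proof of Theorem 7.2.* We first show that a well-typed neutral $w\in\mathcal N_0$ of type $A\in\mathcal F$ has a normal form whenever its components do. Use induction on $A\in\mathcal F$.

If $A$ reduces to $\Pi(A_0,B)$, a fresh variable $x$ has a normal form by the hypothesis for $A_0$. Then $w\,x$ has one by the hypothesis for $B[x]$. If $A$ reduces to a record type, apply the hypothesis to each $w.i$. Otherwise clause (3) or (4) of Definition 6.1 applies directly.

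Now use induction on $t\in\mathcal N$ for well-typed $t$. By Lemma 5.1, $t$ is equal to its whnf, whose components have normal forms by induction. If that whnf is canonical, Definition 6.1 applies, using β for abstractions and tuples. If it is neutral, its type lies in $\mathcal F$ by Lemma A.1, and the preceding claim applies. ∎

## Appendix B. Comparison with the algebraic presentation

We use the following result of [Gra21, Gra26]: in the initial model of MTT, every type and term is the decoding of a well-typed normal form.

*Proof of Proposition 7.4.* Consider the contexts of $\mathcal S_{\mathrm{MTT}}$ whose declared types have sort $\mathsf U_1$, with their substitutions, types of sort $\mathsf U_1$, and terms, all modulo $\equiv$. These form a model of MTT. Locks and keys are strictly 2-functorial, and context extension has its universal property, by Section 2.1. The constants supply the connectives. The β- and η-laws of the unary records supply the isomorphisms of the weak universe. Initiality therefore gives a translation $e$ from MTT.

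From one of our normal forms $u$, obtain a tree $u^\circ$ as follows.

- Delete the type parameters of $\mathrm{mod}$ and $\mathsf{refl}$.
- Read an eliminator applied to its motive and methods as a single node, and read the abstractions in family and method arguments as binders.
- Read the record former associated with a code as $\mathsf{El}$ of that code. Read its tuple and projection as the two halves of the decoding isomorphism.

Let $v$ be an MTT normal form of a type or term $M$. Each rule for normal and neutral forms of MTT translates to the corresponding clauses of Definition 6.1. The deleted parameters have normal forms by Corollary 7.3. Induction on $v$ therefore gives $\mathbf{nf}(eM)^\circ=v$. If $eM\equiv eM'$, then $M$ and $M'$ share a normal form and are equal. So $e$ is injective.

For surjectivity, use induction on our normal forms, simultaneously for types of sort $\mathsf U_1$, terms of translated types, and neutrals. Since $\mathsf U_1$ is the least sort, a normal type of that sort begins with a connective of MTT, the record former of a code, or $\mathsf{El}$ of a neutral. The induction hypothesis applies to its components.

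Next, normalizing a type $A$ in MTT shows that its outer connective agrees with that of $eA$. Thus a normal introduction form at $eA$ comes from the matching introduction rule, with its parameters determined by Theorem 4.5.

Finally, a neutral begins with a variable of translated type. Its eliminators receive all their motives and methods, because normal forms are η-long. Working outwards, each elimination therefore comes from the matching rule of MTT and again has a translated type. Injectivity of $e$ identifies the resulting MTT type with the required one. ∎

## References

- [Acz99] P. Aczel. On relating type theories and set theories. *TYPES 1998*, LNCS 1657, 1999.
- [Alt93] T. Altenkirch. *Constructions, Inductive Types and Strong Normalization*. PhD thesis, University of Edinburgh, 1993.
- [AR99] T. Altenkirch and B. Reus. Monadic presentations of lambda terms using generalized inductive types. *CSL*, 1999.
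- [Bar12] B. Barras. *Semantical Investigations in Intuitionistic Set Theory and Type Theories with Inductive Families*. Habilitation thesis, 2012.
- [Car86] L. Cardelli. *A Polymorphic λ-calculus with Type:Type*. DEC SRC Research Report 10, 1986.
- [Car+26] M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, and S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
- [CH19] T. Coquand and S. Huber. An adequacy theorem for dependent type theory. *Theory of Computing Systems* 63, 2019.
- [CND24] J. Ceulemans, A. Nuyts, and D. Devriese. A sound and complete substitution algorithm for multimode type theory: technical report. arXiv:2406.13622, 2024.
- [Dyb94] P. Dybjer. Inductive families. *Formal Aspects of Computing* 6, 1994.
- [GKNB21] D. Gratzer, G. A. Kavvos, A. Nuyts, and L. Birkedal. Multimodal dependent type theory. *Logical Methods in Computer Science* 17(3):11, 2021.
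- [Gra21] D. Gratzer. Normalization for multimodal type theory. arXiv:2106.01414, 2021. Conference version in *LICS*, 2022.
- [Gra26] D. Gratzer. Normalization for multimodal type theory. *Logical Methods in Computer Science* 22(1):27, 2026.
- [HHP93] R. Harper, F. Honsell, and G. Plotkin. A framework for defining logics. *Journal of the ACM* 40, 1993.
- [How96] D. Howe. Proving congruence of bisimulation in functional programming languages. *Information and Computation* 124, 1996.
- [RF26] *From Reduction-Free to Algorithmic Normalisation in Dependent Type Theory*. arXiv:2612.35042, 2026.
- [Shu23] M. Shulman. Semantics of multimodal adjoint type theory. *MFPS*, 2023. arXiv:2303.02572.
- [SP82] M. Smyth and G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM Journal on Computing* 11, 1982.
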